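\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Al}{\mathfrak A}
\newcommand{\M}{\mathcal M}
\newcommand{\Hp}{\mathbb H^+}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ld}{\mathsf L}
\newcommand{\dFR}{d_{FR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fid}{Fid}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title[Exact solution of the Fisher-Rao Schr\"odinger problem]{Exact solution and small-temperature limit of the non-commutative Fisher-Rao Schr\"odinger problem}
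\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve in closed form the dynamical Schr\"odinger problem of Monsaingeon and Vorotnikov on the Fisher-Rao space of matrix-valued measures, and more generally on the state space of any $C^*$-algebra with a tracial state. After the entropies of the endpoints are subtracted, the problem makes sense for all pairs of states and always $\Gamma$-converges to the geodesic problem. The optimal values converge at the sharp uniform rate $2\eps\log(1/\eps)$. This yields a necessary and sufficient condition for the $\Gamma$-convergence of the original functionals with varying endpoints. We also compute the next-order $\Gamma$-limit, which selects among the geodesics, prove that the bridges converge in norm, and sharpen the geodesic convexity of the entropy.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

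The \emph{Schr\"odinger problem} regularizes the search for a geodesic by adding a small multiple of a Fisher information to the kinetic energy. It originates in large deviations and is now a standard tool in optimal transport \cite{Leo}. Monsaingeon and Vorotnikov \cite{MV} brought it into quantum information geometry. They work on the \emph{Fisher-Rao space} $(\Pp,\dFR)$ of positive-semidefinite matrix-valued measures of unit mass, with the entropy and Fisher information
$$
E(G)=-\int_\Omega\log\det g\,\rd\Lambda,\qquad F(G)=\int_\Omega\tr (g^{-1}-I)\,\rd\Lambda .
$$
Here $g$ is the density of the absolutely continuous part of $G$ with respect to a reference measure $\Lambda$. The cost $\mathfrak S_\eps(G_0,G_1)$ is the infimum of
$$
\mathcal A_\eps(G)=\mathcal K(G)+\frac{\eps^2}2\int_0^1F(G_t)\,\rd t,\qquad \mathcal K(G)=\frac12\int_0^1|\dot G_t|^2\,\rd t,
$$
over the curves joining $G_0$ to $G_1$. The main theorem of \cite{MV} is that $\mathcal A_\eps$ $\Gamma$-converges to $\mathcal K$ for fixed endpoints \emph{of finite entropy}. It follows that the minimizers, called bridges, converge weakly-$*$ along subsequences to some geodesic, and the proof also shows that $E$ is $\frac12$-convex.

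Monsaingeon, Tamanini and Vorotnikov \cite{MTV} extended the $\Gamma$-convergence to metric spaces carrying a suitable gradient flow. Following Conforti and Tamanini \cite{CT}, they also expanded the cost to order $\eps^2$ when the Fisher information is integrable along some geodesic. In both \cite{MV} and \cite{MTV}, endpoints of infinite entropy are first regularized, so strongly that $\eps$ times their entropy tends to zero. These results do not say whether such a regularization is necessary, how the cost behaves when the Fisher information is not integrable, or which geodesics are limits of bridges for general endpoints. An extension to $C^*$-algebras was proposed in \cite[Remark 5.2]{MV}. We settle these questions on the state space of an arbitrary $C^*$-algebra, with a tracial state $\tau$ in the role of $\Lambda I$.
\\

Our first contribution is an exact solution (Theorem \ref{t:exact}). We show that the \emph{renormalized action}
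$$
\mathcal R_\eps(G)=\mathcal A_\eps(G)-\eps\big(E(G_0)+E(G_1)\big)
$$
has a natural meaning even when both terms are infinite. Let $\mu$ be the distribution of the singular values of $g_0^{1/2}g_1^{1/2}$. For any two states and any $\eps>0$ the minimum of $\mathcal R_\eps$ is
$$
\mathfrak R_\eps(G_0,G_1)=2\vartheta^2+2\eps\int\log\Big(\eta+\sqrt{\eta^2+\sigma^2}\Big)\rd\mu(\sigma)-\frac{\eps^2}2 ,
$$
where $\eta>0$ and the possibly imaginary angle $\vartheta$ solve the scalar system
$$
\cos\vartheta=\cos\frac{\dFR(G_0,G_1)}2+\int\Big(\sqrt{\eta^2+\sigma^2}-\sigma\Big)\rd\mu(\sigma),\qquad \eps=\frac{2\eta\vartheta}{\sin\vartheta}.
$$
We also describe all the minimizers. The formula gives an expansion of the cost that is uniform in the endpoints and in the algebra (Theorem \ref{t:exp}). In particular $|\mathfrak R_\eps-\frac12\dFR^2|\le 2\eps\log(1/\eps)+O(\eps)$, and the constant $2$ is optimal.

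Our second contribution concerns $\Gamma$-convergence. For all endpoints, fixed or converging in norm, $\mathcal R_\eps$ $\Gamma$-converges to $\mathcal K$ (Theorem \ref{t:gamma}). Hence $\mathcal A_\eps$ with endpoints $G_i^\eps\to G_i$ $\Gamma$-converges to $\mathcal K$ \emph{if and only if} $\eps(E(G_0^\eps)+E(G_1^\eps))\to0$. We then find the $\Gamma$-limit of $(\mathcal R_\eps-\mathfrak R_\eps)/\eps$ for arbitrary fixed endpoints (Theorem \ref{t:first}). It is a log-determinant on the set of geodesics, and its minimizers are exactly the limits of bridges. These limits hold in norm, uniformly in time. As a byproduct, $E$ is $(\frac12,2)$-convex in the sense of Erbar, Kuwada and Sturm \cite{EKS}.
\\

Several ingredients come from earlier work. For a single pair of matrices and no mass constraint, the problem is entropic transport between Gaussian measures. Its closed-form solution can be found in \cite{JMPC,MGM,BHCK}, and in \cite{Minh} on Hilbert spaces; Theorem \ref{t:cone} is an operator-algebraic version of it. Our lower bound imitates the classical reduction of the dynamical Schr\"odinger problem to the static one \cite{Leo}, with determinant inequalities in place of probability. Subtracting the endpoint entropies corresponds, in static entropic transport, to measuring entropy relative to the product of the marginals; see \cite{CPT,NPPT} for rates and $\Gamma$-expansions in that setting. Finally, the mass constraint couples all the fibers. We handle it by an old device of mechanics: $F+1$ is homogeneous of degree $-2$ in the radius of the Hellinger cone, so the radial motion separates after a change of time.

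Sections \ref{s:not} and \ref{s:pre} contain the notation and the background on the Bures distance and the Fuglede-Kadison determinant. Section \ref{s:cone} solves the problem on the Hellinger cone. Section \ref{s:sphere} transfers the solution to the Fisher-Rao sphere and derives the asymptotics of the cost and of the bridges. Section \ref{s:gamma} treats the two $\Gamma$-limits and the convexity. Three technical proofs are in Appendix \ref{s:app}.

\section{Notations and conventions}\label{s:not}

\begin{itemize}
\item $\Al$ is a $C^*$-algebra and $\tau$ a tracial state on it. $\Hp$ is the cone of positive functionals and $\Pp\subset \Hp$ the set of states. Functionals are extended normally to $\Al^{**}\supset\Al+\mathbb C1$. The mass of $G\in\Hp$ is $\|G\|=G(1)$.

\item The support $z\in\Al^{**}$ of $\tau$ is central, and $\tau$ is a faithful normal tracial state on $\M:=z\Al^{**}$. We write $L^p=L^p(\M,\tau)$, and we compute in the $*$-algebra of operators affiliated with $\M$. A \emph{contraction} is an element of the unit ball of $\M$.

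\item Each $G\in\Hp$ decomposes as $G=g+G^\perp$. Here $g\in L^1_+$ is identified with $\tau(g\,\cdot)=G(z\,\cdot)$, and $G^\perp=G((1-z)\,\cdot)$ is the \emph{singular part}.

\item For an affiliated operator $X$ with $\tau(\log^+|X|)<\infty$ we put $\Ld(X):=\tau(\log|X|)\in[-\infty,\infty)$. For matrices of such operators we use the unnormalized trace $\tau\otimes\tr$. For $G\in\Pp$ we set
$$
E(G):=-\Ld(g)\in[0,\infty],\qquad F(G):=\tau(g^{-1})-1\in[0,\infty].
$$
Both are infinite if $g$ has a kernel.

\item A vector $\xi$ in a nondegenerate representation $\pi$ of $\Al$ \emph{represents} the functional $\langle\pi(\cdot)\xi,\xi\rangle$. For instance, a row $X\in(L^2)^n$ represents $XX^*\in L^1_+$. Letting $\xi_0,\xi_1$ range over vectors that represent $G_0,G_1$ in a common representation, we set
$$
\Fid(G_0,G_1):=\sup|\langle\xi_0,\xi_1\rangle|,\qquad d_H(G_0,G_1):=2\inf\|\xi_0-\xi_1\|.
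$$
Thus $\frac14d_H^2=\|G_0\|+\|G_1\|-2\Fid$. On $\Pp$ we put $\dFR:=2\arccos\Fid$, so that $d_H=4\sin(\dFR/4)$.

\item Curves are norm-continuous. Geodesics are minimizing, have constant speed, and are defined on $[0,1]$. The metric speed $|\dot G_t|$ refers to $d_H$ or, equivalently on $\Pp$, to $\dFR$. The quantities $\mathcal K$, $\mathcal A_\eps$, $\mathfrak S_\eps$ are defined as in the introduction, with $\mathcal K=\infty$ outside $AC^2$. The function $\iota_{G_0,G_1}$ is $0$ on curves from $G_0$ to $G_1$ and $\infty$ on the others.

\item To a pair $g_0,g_1\in L^1_+$ we attach
$$
x:=g_0^{1/2},\quad y:=g_1^{1/2},\quad W:=xy=V|W|,\quad p:=\supp g_0-VV^*,\quad q:=\supp g_1-V^*V,
$$
where $V$ is the partial isometry of the polar decomposition. The probability measure $\mu$ on $[0,\infty)$ is the distribution of $|W|$ under $\tau$. The set $\mathcal N$ consists of the contractions $N$ with $N=pNq$. It reduces to $\{0\}$ if $g_0$ or $g_1$ has full support.

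\item $C$ denotes a universal constant. The numbering of \cite{MV} is that of the arXiv version.
\end{itemize}

\section{Preliminaries}\label{s:pre}

\subsection{The Bures distance}
We use three known facts, collected in \cite[Section 1]{AU}.
\begin{enumerate}[(B1)]
\item $d_H$ is a distance, the infimum that defines it is attained, and
$$
\tfrac14d_H^2(G_0,G_1)\le\|G_0-G_1\|\le\tfrac12\big(\|G_0\|^{1/2}+\|G_1\|^{1/2}\big)d_H(G_0,G_1).
$$
\item If $\xi_0,\xi_1$ represent $G_0,G_1$ in $\pi$, then $\Fid(G_0,G_1)$ is the supremum of $|\langle k\xi_0,\xi_1\rangle|$ over $k$ in the unit ball of $\pi(\Al)'$.
\item (Alberti's formula \cite{Alb}.) $\frac14d_H^2(G_0,G_1)=\sup_b\{G_0(1-b)+G_1(1-b^{-1})\}$, where $b$ ranges over the positive invertible elements of $\Al+\mathbb C1$.
\end{enumerate}
By (B1), segments between optimal vectors provide geodesics between any two points of $\Hp$. By (B3), $d_H$ is lower semicontinuous under weak-$*$ convergence together with convergence of the masses. Splitting vectors along $z$, and applying (B2) in $L^2$, we get
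\begin{equation}\label{e:split}
d_H^2(G_0,G_1)=d_H^2(g_0,g_1)+d_H^2(G_0^\perp,G_1^\perp),\qquad \Fid(g_0,g_1)=\tau(|W|).
\end{equation}
In particular, midpoints and geodesics between singular functionals are singular. For self-adjoint $\varphi\in\Al^{**}$ the Cauchy-Schwarz inequality gives
\begin{equation}\label{e:cs}
|G_1(\varphi)-G_0(\varphi)|\le\tfrac12d_H(G_0,G_1)\big(G_0(\varphi^2)^{1/2}+G_1(\varphi^2)^{1/2}\big).
\end{equation}
For $G_0,G_1\in\Pp$ and $r_0,r_1\ge0$ the homogeneity of $\Fid$ yields
\begin{equation}\label{e:cone}
d_H^2(r_0^2G_0,r_1^2G_1)=r_0r_1d_H^2(G_0,G_1)+4(r_1-r_0)^2.
\end{equation}
By \cite{LM}, this identity means that $(\Hp,d_H/2)$ is the metric cone over $(\Pp,\dFR/2)$. Hence every geodesic $Q$ in $\Hp$ has mass
\begin{equation}\label{e:mass}
\|Q_s\|=(1-s)^2\|Q_0\|+s^2\|Q_1\|+2s(1-s)\Fid(Q_0,Q_1),
\end{equation}
see \cite[Lemma 3.2]{MV}.

\begin{remark}
The setting of \cite{MV} is $\Al=C_0(\Omega;\mathbb C^{d\times d})$ with $\tau(\varphi)=\int\tr\varphi\,\rd\Lambda$. Then $\M=L^\infty(\Lambda;\mathbb C^{d\times d})$, and $G=g+G^\perp$ is the Lebesgue decomposition. The norm is equivalent to the total variation, and $E,F$ are those of the introduction. Apply the second formula in \eqref{e:split} to the trace defined by a scalar measure dominating $G_0$ and $G_1$. Together with \cite[Lemma 4.3 and Theorem 5]{MV}, this shows that $d_H$ and $\dFR$ are the distances of that paper.
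\end{remark}

\subsection{The Fuglede-Kadison determinant}
The operators with $\tau(\log^+|X|)<\infty$ form a $*$-algebra containing $L^1$. On it one has $\Ld(XY)=\Ld(X)+\Ld(Y)$ and $\Ld(X^*)=\Ld(X)$, and $\Ld$ of a triangular matrix is the sum of $\Ld$ over its diagonal entries \cite[Section 2]{HS}. Since $\M$ is finite, every $X$ can be written as $U|X|$ with $U$ unitary. In particular $XX^*$ and $X^*X$ have the same distribution.

Let $\mathsf s_u(X)$, $0<u<1$, be the decreasing rearrangement of $|X|$. We recall from \cite{FK} that $|\tau(XY)|\le\int_0^1\mathsf s_u(X)\mathsf s_u(Y)\,\rd u$, and that $X_n\to X$ in $L^1$ implies $\mathsf s(X_n)\to\mathsf s(X)$ a.e. By Scheff\'e's lemma the convergence also holds in $L^1(0,1)$. The following standard properties are proved in the appendix.

\begin{lem}\label{l:det}
Consider $\Ld$ on positive integrable operators, or on positive matrices with entries in $L^1$.
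\begin{enumerate}[(i)]
\item If $b^{-1}$ is bounded, then $\Ld(a)\le\Ld(b)+\tau((a-b)b^{-1})$.
\item $\Ld$ is monotone, concave and weakly upper semicontinuous. It is strictly concave where finite.
\item $\Ld\left(\begin{smallmatrix}a&c\\c^*&b\end{smallmatrix}\right)\le\Ld(a)+\Ld(b)$. If both sides are finite and equal, then $c=0$.
\item $e^{\Ld(a+b)}\ge e^{\Ld(a)}+e^{\Ld(b)}$ for $a,b\in L^1_+$.
\end{enumerate}
\end{lem}

For a contraction $K$ we put
$$
j(K):=-\Ld(1-K^*K)=-\Ld(1-KK^*)=-\Ld\begin{pmatrix}1&K\\K^*&1\end{pmatrix}\in[0,\infty].
$$
By (ii), $j$ is convex, strictly convex where finite, and $\sigma$-weakly lower semicontinuous. It is unchanged when $K$ is multiplied by unitaries.

\subsection{Couplings and geodesics}
Contractions play the role of transport plans between $g_0,g_1\in L^1_+$. For a contraction $K$ and $\eta\ge0$, let
\begin{align*}
A^{\eta,K}_s&:=(1-s)^2g_0+s^2g_1+s(1-s)(xKy+yK^*x+2\eta),\\
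D(K)&:=\tau(g_0+g_1)-2\re\tau(KW^*).
\end{align*}
The rows $X_0=(x,0)$ and $X_1=(yK^*,y(1-K^*K)^{1/2})$ represent $g_0$ and $g_1$. The row $(1-s)X_0+sX_1$ represents $A^{0,K}_s$, and $D(K)=\|X_1-X_0\|_2^2$. In particular $A_s^{\eta,K}\ge2\eta s(1-s)$.

For matrices, the next lemma is due to Thanwerdas and Pennec \cite{TP}. The general case is proved in the appendix.

\begin{lem}\label{l:geo}
\begin{enumerate}[(i)]
\item If $D(K)=\frac14d_H^2(g_0,g_1)$, then $A^{0,K}=A^{0,V+pKq}$.
\item The geodesics from $g_0$ to $g_1$ are the curves $A^{0,V+N}$ with $N\in\mathcal N$. The midpoint determines $N$.
\item Every such geodesic is represented by a segment $(1-s)X_0+sX_1$ in $L^2$ with $X_0^*X_1\ge0$.
\end{enumerate}
\end{lem}

\section{The Schr\"odinger problem on the Hellinger space}\label{s:cone}

\subsection{The renormalized action}
Throughout this section $\eta>0$. Along a curve $G$ in $\Hp$ we write
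$$
\ell_\eta(s):=\tfrac14|\dot G_s|^2+\eta^2\tau(g_s^{-1}).
$$

\begin{lem}[Chain rule]\label{l:chain}
Suppose that $G$ is $AC^2$ and $\ell_\eta$ is integrable on a compact interval. Then $s\mapsto\Ld(g_s)$ is finite and absolutely continuous there, and $\eta|\frac{\rd}{\rd s}\Ld(g_s)|\le\ell_\eta(s)$ a.e.
\end{lem}

\begin{proof}
Let $u_\delta(s)=\Ld(g_s+\delta)$ and $b=(g_s+\delta)^{-1}$. Lemma \ref{l:det}(i) and \eqref{e:cs} give
$$
u_\delta(r)-u_\delta(s)\le\tfrac12d_H(G_r,G_s)\big(\tau(g_rb^2)^{1/2}+\tau(g_sb^2)^{1/2}\big)
$$
for all $r,s$. Hence $u_\delta$ is absolutely continuous and $|u_\delta'(s)|\le|\dot G_s|\,\tau(g_s^{-1})^{1/2}\le\ell_\eta(s)/\eta$ a.e. As $\delta\downarrow0$, $u_\delta(s)$ decreases to $\Ld(g_s)$ for every $s$. The limit is finite wherever $\tau(g_s^{-1})<\infty$, and the claim follows.
\end{proof}

\begin{defi}\label{d:ren}
If $G$ is a curve on $[0,1]$ with $G\in AC^2_{loc}((0,1);\Hp)$ and $\ell_\eta\in L^1_{loc}(0,1)$, we set
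$$
\mathcal C_\eta(G):=\lim_{\alpha\downarrow0,\ \beta\uparrow1}\Big\{\int_\alpha^\beta\ell_\eta\,\rd s+\eta\Ld(g_\alpha)+\eta\Ld(g_\beta)\Big\}.
$$
For all other curves $\mathcal C_\eta(G):=\infty$.
\end{defi}

By Lemma \ref{l:chain} the bracket is finite and grows with the interval $[\alpha,\beta]$. The limit therefore exists in $(-\infty,\infty]$. By \eqref{e:split},
\begin{equation}\label{e:Csplit}
\mathcal C_\eta(G)=\mathcal C_\eta(g)+\frac14\int_0^1|\dot G^\perp_s|^2\,\rd s .
\end{equation}

\subsection{The static problem}
We shall compare $\mathcal C_\eta$ with the following function of a contraction:
$$
S_\eta(K):=D(K)+2\eta j(K)+2\eta\log(2\eta/e).
$$
For $\sigma\ge0$ write $\rho=\rho_\eta(\sigma):=\sqrt{\eta^2+\sigma^2}$ and
$$
f_\eta(\sigma):=\log(\eta+\rho)-\frac{\rho-\sigma}\eta .
$$
One computes $\partial_\sigma f_\eta=2/(\sigma+\rho+\eta)$ and $\partial_\eta f_\eta=1/(\sigma+\rho)$. Thus $f_\eta$ is increasing, concave and Lipschitz, with $f_\eta(0)=\log(2\eta/e)$. Moreover, for $\sigma>0$,
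\begin{equation}\label{e:psi}
f_\eta(\sigma)=\log\sigma+\Psi(\eta/\sigma),\qquad\text{where}\quad\Psi(v):=\int_0^v\frac{\rd u}{1+\sqrt{1+u^2}}\in[0,v/2].
\end{equation}

\begin{lem}\label{l:static}
The unique minimizer of $S_\eta$ is $K_\eta:=W\big(\eta+\rho_\eta(|W|)\big)^{-1}$, and the minimum is
\begin{equation}\label{e:c}
c_\eta(g_0,g_1):=\tfrac14d_H^2(g_0,g_1)+2\eta\int f_\eta\,\rd\mu .
\end{equation}
Moreover $S_\eta(K)\ge c_\eta(g_0,g_1)+2\eta j(pKq)$, with equality if $K=K_\eta+N$ and $N\in\mathcal N$.
\end{lem}

\begin{proof}
We have $\re\tau(KW^*)\le\int_0^1\mathsf s_u(K)\mathsf s_u(W)\,\rd u$ and $j(K)=-\int_0^1\log(1-\mathsf s_u(K)^2)\,\rd u$. The function $k\mapsto-\sigma k-\eta\log(1-k^2)$ is minimal at $k=\sigma/(\eta+\rho)$, where $\sigma k=\rho-\eta$ and $1-k^2=2\eta/(\eta+\rho)$. This gives $S_\eta\ge c_\eta=S_\eta(K_\eta)$. Uniqueness follows from strict convexity.

Now put $N=pKq$ and $K'=(1-p)K(1-q)$. Then $N+K'$ is the average of $K$ and $(2p-1)K(2q-1)$, so $j(K)\ge j(N+K')=j(N)+j(K')$. Also $D(K)=D(K')$, because $W=(1-p)W(1-q)$. Hence $S_\eta(K)\ge S_\eta(K')+2\eta j(N)\ge c_\eta+2\eta j(N)$. Both inequalities are equalities when $K=K_\eta+N$.
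\end{proof}

By the Powers-St\o rmer inequality, $W\in L^1$ depends continuously on $g_0,g_1\in L^1_+$. Hence $c_\eta(g_0,g_1)$ is jointly continuous in $(\eta,g_0,g_1)$. Since $2\int\log\sigma\,\rd\mu=\Ld(g_0)+\Ld(g_1)$, the properties of $f_\eta$ give
\begin{equation}\label{e:clow}
c_\eta(g_0,g_1)\ge\max\big\{2\eta\log(2\eta/e),\ \eta\Ld(g_0)+\eta\Ld(g_1)\big\}.
\end{equation}
If $\Ld(g_0)$ and $\Ld(g_1)$ are finite, then \eqref{e:psi} and $\int\sigma^{-1}\rd\mu=\|y^{-1}x^{-1}\|_1\le\|x^{-1}\|_2\|y^{-1}\|_2$ give
\begin{equation}\label{e:cup}
c_\eta(g_0,g_1)-\eta\Ld(g_0)-\eta\Ld(g_1)\le\tfrac14d_H^2(g_0,g_1)+\tfrac{\eta^2}2\big(\tau(g_0^{-1})+\tau(g_1^{-1})\big).
\end{equation}

\subsection{From couplings to curves and back}

\begin{lem}[Upper bound]\label{l:up}
For every contraction $K$ we have $\mathcal C_\eta(A^{\eta,K})\le S_\eta(K)$.
\end{lem}

\begin{proof}
We may assume $j(K)<\infty$. Write $a_s=A^{\eta,K}_s$ and
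$$
Y_s=(1-s)x+syK^*,\qquad \Gamma=(1-K^*K)^{1/2},\qquad P_s=2\eta(1-s)+s\,y\Gamma^2y .
$$
Then $a_s=Y_sY_s^*+sP_s$, $\frac{\rd}{\rd s}(sP_s)=2\eta+2s\dot P$, and $\|\dot Y\|_2^2+\tau(\dot P)=D(K)-2\eta$. The inverses of $a_s$ and $P_s$ are locally bounded on $(0,1)$. By Lemma \ref{l:det}(i), $\Ld(a_s)$ and $\Ld(P_s)$ are locally Lipschitz there, with derivatives $\tau(\dot aa^{-1})$ and $\tau(\dot PP^{-1})$ a.e.

{\it Step 1: the speed.} For self-adjoint $\psi\in\M$, two applications of the Cauchy-Schwarz inequality give
\begin{align*}
\tau((\dot a-2\eta)\psi)-\tau(a\psi^2)
&=2\re\langle\dot Y,\psi Y\rangle-\|\psi Y\|_2^2+s\big[2\tau(\dot P\psi)-\tau(P\psi^2)\big]\\
&\le\|\dot Y\|_2^2+s\,\tau(\dot P^2P^{-1})=D(K)-2\eta-2\eta\,\tau(\dot PP^{-1}).
\end{align*}
We used that $s\dot P=P-2\eta$ commutes with $P$. Substituting $\psi=\varphi-\eta a^{-1}$, we find that for all self-adjoint $\varphi\in\M$
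$$
\tau(\dot a\varphi)-\tau(a\varphi^2)\le D(K)-2\eta-2\eta\,\tau(\dot PP^{-1})+\eta\,\tau(\dot aa^{-1})-\eta^2\tau(a^{-1}).
$$
By Lemma \ref{l:speed}, $a$ is locally Lipschitz for $d_H$ and the right-hand side bounds $\frac14|\dot a_s|^2$. Integration gives
\begin{equation}\label{e:bracket}
\int_\alpha^\beta\ell_\eta\,\rd s+\eta\Ld(a_\alpha)+\eta\Ld(a_\beta)\le(\beta-\alpha)(D(K)-2\eta)+2\eta\Ld(P_\alpha)+2\eta\big[\Ld(a_\beta)-\Ld(P_\beta)\big].
\end{equation}

{\it Step 2: the boundary terms.} By dominated convergence, $\Ld(P_\alpha)\to\log(2\eta)$ as $\alpha\downarrow0$. Put $u=1-\beta$ and $b=\beta g_1+2\eta u$. Since $y\Gamma^2y$ and $\Gamma g_1\Gamma$ have the same distribution,
$$
\Ld(P_\beta)=\Ld(2\eta u+\beta\,\Gamma g_1\Gamma)\ge\Ld(\Gamma b\Gamma)=\Ld(b)-j(K).
$$
For $\delta>0$ we have $u\beta(xKy+yK^*x)\le\delta\beta^2g_1+u^2g_0/\delta$, so $a_\beta\le(1+\delta)(b+u^2g_0/\delta)$. Lemma \ref{l:det} then gives
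$$
\Ld(a_\beta)\le\log(1+\delta)+\Ld(b)+\frac{u\,\tau(g_0)}{2\eta\delta}.
$$
Letting $\beta\uparrow1$ and then $\delta\downarrow0$, we get $\limsup[\Ld(a_\beta)-\Ld(P_\beta)]\le j(K)$. It remains to pass to the limit in \eqref{e:bracket}.
\end{proof}

The next inequality is the key step. It will give the lower bound, the description of the minimizers, and the next-order $\Gamma$-limit.

\begin{lem}[Three-point inequality]\label{l:three}
Let $0<s<1$, let $a\in L^1_+$ with $\Ld(a)>-\infty$, and set
$$
B_s(a):=\frac1s\,c_{s\eta}(g_0,a)+\frac1{1-s}\,c_{(1-s)\eta}(a,g_1)-2\eta\Ld(a).
$$
There are a contraction $K$ and a number $v>0$ such that
$$
B_s(a)\ge S_\eta(K)+2\eta(v-1-\log v),\qquad d_H^2(a,A^{0,K}_s)\le8\eta s(1-s)v .
$$
In particular $B_s(a)\ge c_\eta(g_0,g_1)$, and equality forces $a=A_s^{\eta,K_\eta}$.
\end{lem}

\begin{proof}
Let $K'$ and $K''$ be the optimal contractions for $c_{s\eta}(g_0,a)$ and $c_{(1-s)\eta}(a,g_1)$. Put $K=K'K''$ and define three rows by
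$$
M=\begin{pmatrix}X\\Z_0\\Z_1\end{pmatrix}:=\begin{pmatrix}a^{1/2}&0&0\\K'&(1-K'K'^*)^{1/2}&0\\K''^*&0&(1-K''^*K'')^{1/2}\end{pmatrix}.
$$
Then $Z_0Z_0^*=Z_1Z_1^*=1$ and $Z_0Z_1^*=K$. So $\bar X:=(1-s)xZ_0+syZ_1$ represents $A^{0,K}_s$, while $X$ represents $a$. Let $\Xi=X-\bar X$ and define $v$ by $\|\Xi\|_2^2=2\eta s(1-s)v$. The bound on $d_H$ is then immediate. The two terms of type $D$ in $B_s(a)$ add up to
$$
\frac{\|X-xZ_0\|_2^2}s+\frac{\|yZ_1-X\|_2^2}{1-s}=\|yZ_1-xZ_0\|_2^2+\frac{\|\Xi\|_2^2}{s(1-s)}=D(K)+2\eta v.
$$
As $M$ is triangular, $2\Ld(M)=\Ld(a)-j(K')-j(K'')>-\infty$. Therefore
\begin{equation}\label{e:B}
B_s(a)=D(K)+2\eta v-4\eta\Ld(M)+2\eta\log\big(4\eta^2s(1-s)/e^2\big).
\end{equation}
The matrix $M'$ with rows $\Xi,Z_0,Z_1$ is the product of a unipotent triangular matrix and $M$. By Lemma \ref{l:det}(iii) and Jensen's inequality,
\begin{equation}\label{e:fischer}
2\Ld(M)=\Ld(M'M'^*)\le\Ld(\Xi\Xi^*)-j(K)\le\log\big(2\eta s(1-s)v\big)-j(K).
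\end{equation}
Hence $v>0$, and inserting \eqref{e:fischer} in \eqref{e:B} proves the inequality.

If $B_s(a)=c_\eta(g_0,g_1)$, then $K=K_\eta$, $v=1$, and both inequalities in \eqref{e:fischer} are equalities. The first gives $\Xi Z_0^*=\Xi Z_1^*=0$, and the second gives $\Xi\Xi^*=2\eta s(1-s)$. Thus $a=\bar X\bar X^*+\Xi\Xi^*=A^{\eta,K_\eta}_s$.
\end{proof}

\begin{lem}[Lower bound]\label{l:low}
If $\mathcal C_\eta(G)<\infty$ and $0<\alpha\le\beta<1$, then
$$
\mathcal C_\eta(G)\ge\frac{c_{\alpha\eta}(g_0,g_\alpha)}\alpha-\eta\Ld(g_\alpha)+\int_\alpha^\beta\ell_\eta\,\rd s+\frac{c_{(1-\beta)\eta}(g_\beta,g_1)}{1-\beta}-\eta\Ld(g_\beta).
$$
In particular $\mathcal C_\eta(g)\ge B_s(g_s)$ for all $s\in(0,1)$.
\end{lem}

\begin{proof}
For $0<r<r'<1$ put
$$
w(r,r'):=\frac{c_{(r'-r)\eta}(g_r,g_{r'})}{r'-r}-\eta\Ld(g_r)-\eta\Ld(g_{r'}).
$$
This function is continuous by Lemma \ref{l:chain}. Lemma \ref{l:three}, applied with $(r'-r)\eta$ in place of $\eta$, gives $w(r,r')\le w(r,s)+w(s,r')$ for $r<s<r'$. Let $n\ge2$, $h=(r'-r)/n$, $u\in(0,1)$ and $s_k=r+(k+u)h$. Subadditivity and \eqref{e:cup} yield
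$$
w(s_0,s_{n-1})\le\frac14\int_r^{r'}|\dot G_s|^2\,\rd s+\eta^2h\sum_{k=0}^{n-1}\tau(g_{s_k}^{-1}).
$$
Average over $u$ and let $n\to\infty$ to obtain $w(r,r')\le\int_r^{r'}\ell_\eta$. In the bracket of Definition \ref{d:ren} on $[\delta,1-\delta]$, use this bound on $[\delta,\alpha]$ and on $[\beta,1-\delta]$. The terms $\Ld(g_\delta)$ and $\Ld(g_{1-\delta})$ cancel, and the continuity of $c$ lets us send $\delta$ to $0$.
\end{proof}

\begin{cor}\label{c:ends}
If $\mathcal C_\eta(G)<\infty$, then $\ell_\eta$ is integrable near $s=0$ if and only if $\Ld(g_0)>-\infty$. In that case $\Ld(g_s)\to\Ld(g_0)$ as $s\downarrow0$. The same holds at $s=1$.
\end{cor}

\begin{proof}
By \eqref{e:clow}, the first two terms on the right in Lemma \ref{l:low} add up to at least $\eta\Ld(g_0)$. If this is finite, take $\beta=\frac12$ and let $\alpha\downarrow0$. The rest is Lemma \ref{l:chain}.
\end{proof}

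\begin{theo}\label{t:cone}
For any $G_0,G_1\in\Hp$, the minimum of $\mathcal C_\eta$ over the curves from $G_0$ to $G_1$ is
$$
c_\eta(g_0,g_1)+\tfrac14d_H^2(G_0^\perp,G_1^\perp).
$$
The minimizers are exactly the curves $A^{\eta,K_\eta}+Q$, where $Q$ is a geodesic from $G_0^\perp$ to $G_1^\perp$.
\end{theo}

\begin{proof}
The two terms in \eqref{e:Csplit} can be minimized separately, and the second is minimized exactly by geodesics. For the first, Lemma \ref{l:up} gives $\mathcal C_\eta(A^{\eta,K_\eta})\le c_\eta(g_0,g_1)$. If $\mathcal C_\eta(g)<\infty$, Lemmas \ref{l:low} and \ref{l:three} give $\mathcal C_\eta(g)\ge B_s(g_s)\ge c_\eta(g_0,g_1)$. Equality forces $g_s=A_s^{\eta,K_\eta}$ for every $s$.
\end{proof}

\section{The Schr\"odinger problem on the Fisher-Rao space}\label{s:sphere}

For a curve $G$ in $\Pp$ and $\eps>0$ we define $\mathcal R_\eps(G):=2\mathcal C_{\eps/2}(G)-\eps^2/2$. For the curves in Definition \ref{d:ren} this reads
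$$
\mathcal R_\eps(G)=\lim_{\alpha\downarrow0,\ \beta\uparrow1}\Big\{\frac12\int_\alpha^\beta\big(|\dot G_t|^2+\eps^2F(G_t)\big)\rd t-\eps E(G_\alpha)-\eps E(G_\beta)\Big\}.
$$
Its infimum over the curves from $G_0$ to $G_1$ is denoted by $\mathfrak R_\eps(G_0,G_1)$, and its minimizers are called \emph{bridges}. Lemma \ref{l:chain} and Corollary \ref{c:ends} show that every curve satisfies
\begin{equation}\label{e:AR}
\mathcal A_\eps(G)=\mathcal R_\eps(G)+\eps\big(E(G_0)+E(G_1)\big)\qquad\text{in }[0,\infty].
\end{equation}
For endpoints of finite entropy, our bridges are thus the minimizers of $\mathcal A_\eps$. We also put $\mathcal R_0:=\mathcal K$ and $\mathcal C_0(G):=\frac14\int_0^1|\dot G_s|^2\rd s$.

\subsection{From the sphere to the cone}
For $\kappa\ge0$ define
$$
m_\kappa(s):=(1-s)^2+s^2+2\kappa s(1-s),\qquad T(\kappa):=\int_0^1\frac{\rd s}{m_\kappa(s)},\qquad t_\kappa(s):=\frac1{T(\kappa)}\int_0^s\frac{\rd r}{m_\kappa(r)},
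$$
and $\Theta(\kappa):=(1-\kappa^2)T(\kappa)^2$. Explicitly, for $\kappa\le1$ and $\kappa\ge1$ respectively,
$$
T(\cos\vartheta)=\frac\vartheta{\sin\vartheta},\quad\Theta(\cos\vartheta)=\vartheta^2,\qquad\qquad T(\cosh\vartheta)=\frac\vartheta{\sinh\vartheta},\quad\Theta(\cosh\vartheta)=-\vartheta^2,
$$
with $\vartheta\in[0,\frac\pi2]$ in the first case. The function $T$ is convex and decreasing, with $T(0)=\frac\pi2$, $T'(0)=-1$ and $T(1)=1$. Moreover $\Theta'=-2T$, so that $0\le\Theta''\le2$.

\begin{lem}\label{l:lift}
Let $\kappa,\eta\ge0$ and $\eps=2\eta T(\kappa)$. For a curve $G$ in $\Pp$ set $\hat G_s:=m_\kappa(s)G_{t_\kappa(s)}$. Then
$$
\mathcal R_\eps(G)=2T(\kappa)\big[\mathcal C_\eta(\hat G)-2+2\kappa\big]+2\Theta(\kappa)-\frac{\eps^2}2 .
$$
\end{lem}

\begin{proof}
We drop the index $\kappa$. By \eqref{e:cone}, $\hat G$ is locally $AC^2$ exactly when $G$ is, and then $\frac14|\dot{\hat G}|^2=\frac{\dot m^2}{4m}+\frac m4\dot t^{\,2}|\dot G|^2$. Also $\tau(\hat g^{-1})=(F(G)+1)/m$ and $\rd s=Tm\,\rd t$. Hence, along $\hat G$,
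$$
\ell_\eta\,\rd s=\frac{\dot m^2}{4m}\,\rd s+\frac1{4T}\big(|\dot G|^2+\eps^2F(G)+\eps^2\big)\rd t,\qquad \eta\Ld(\hat g)=\eta\log m-\frac\eps{2T}E(G).
$$
To conclude, use $m(0)=m(1)=1$ and $\frac{\dot m^2}{4m}=2-2\kappa-\frac{1-\kappa^2}m$.
\end{proof}

\subsection{The exact solution}
Fix $G_0,G_1\in\Pp$. Put $\theta:=\frac12\dFR(G_0,G_1)$ and
$$
\kappa(\eta):=\int\rho_\eta\,\rd\mu+\Fid(G_0^\perp,G_1^\perp),\qquad\eta\ge0 .
$$
Then $\kappa(0)=\cos\theta$ and $0\le\kappa(\eta)-\kappa(0)\le\eta$. As $\eta\uparrow\infty$, the ratio $m_{\kappa(\eta)}(s)/\eta$ strictly decreases to $2s(1-s)$, whose reciprocal is not integrable. So for each $\eps\ge0$ the equation
\begin{equation}\label{e:eta}
\eps=2\eta\,T(\kappa(\eta))
\end{equation}
has a unique solution $\eta=\eta_\eps\ge0$. From $m_{\kappa(\eta)}\le1+\eta/2$ we get
\begin{equation}\label{e:etab}
\eta_\eps\le2\eps/3\qquad\text{for }\eps\le1 .
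\end{equation}
Let $N\in\mathcal N$ and let $Q$ be a geodesic from $G_0^\perp$ to $G_1^\perp$ in $\Hp$. With $\eta=\eta_\eps$, $\kappa=\kappa(\eta)$ and the convention $K_0:=V$, define a curve by
\begin{equation}\label{e:bridge}
G^{\eps,N,Q}_{t_\kappa(s)}:=\frac{A_s^{\eta,K_\eta+N}+Q_s}{m_\kappa(s)},\qquad s\in[0,1].
\end{equation}
It lies in $\Pp$, because of \eqref{e:mass} and $\tau((K_\eta+N)W^*)+\eta=\int\rho_\eta\,\rd\mu$.

\begin{theo}\label{t:exact}
For all $G_0,G_1\in\Pp$ and $\eps>0$, with $\eta=\eta_\eps$,
\begin{equation}\label{e:exact}
\mathfrak R_\eps(G_0,G_1)=2\Theta(\kappa(\eta))+2\eps\int\log(\eta+\rho_\eta)\,\rd\mu-\frac{\eps^2}2 .
\end{equation}
The bridges are exactly the curves $G^{\eps,0,Q}$. The cost $\mathfrak S_\eps=\mathfrak R_\eps+\eps(E(G_0)+E(G_1))$ is finite if and only if both entropies are finite. The $\dFR$-geodesics from $G_0$ to $G_1$ are exactly the curves $G^{0,N,Q}$, and each of them determines $(N,Q)$.
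\end{theo}

\begin{proof}
Take $\kappa=\kappa(\eta)$ in Lemma \ref{l:lift}. Among curves from $G_0$ to $G_1$, the map $G\mapsto\hat G$ is a bijection from those in $\Pp$ onto those in $\Hp$ whose mass is $m_\kappa$. By Theorem \ref{t:cone}, all the minimizers of $\mathcal C_\eta$ have this mass, and the minimum is
$$
\min\mathcal C_\eta=2-2\kappa+2\eta\int\log(\eta+\rho_\eta)\,\rd\mu .
$$
Lemma \ref{l:lift} now gives \eqref{e:exact}, the description of the bridges, and also
\begin{equation}\label{e:excess}
\frac{\mathcal R_\eps(G)-\mathfrak R_\eps(G_0,G_1)}\eps=\frac{\mathcal C_\eta(\hat G)-\min\mathcal C_\eta}\eta .
\end{equation}
The claim on $\mathfrak S_\eps$ follows from \eqref{e:AR}. For $\eps=\eta=0$ we argue in the same way, with \eqref{e:split} and Lemma \ref{l:geo} in place of Theorem \ref{t:cone}. We find that $\min\mathcal K=2\theta^2=\frac12\dFR^2(G_0,G_1)$ is attained exactly at the curves $G^{0,N,Q}$. These are therefore the geodesics.
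\end{proof}

\begin{remark}[Uniqueness]
The absolutely continuous part of a bridge is always unique. The whole bridge is unique exactly when $Q$ is, for example when $G_0^\perp=0$. The uniqueness assertion in \cite[Theorem 6]{MV} needs this proviso for $d\ge2$, because $F$ does not see singular parts. Indeed, let $d=2$, $\Omega=[0,1]$, and let $\Lambda$ be half the Lebesgue measure. For each $k\in\mathbb C$ with $|k|\le1$, the curve
$$
Q_s=\frac12\begin{pmatrix}(1-s)^2&ks(1-s)\\\bar ks(1-s)&s^2\end{pmatrix}\delta_0
$$
is a geodesic, and its endpoints do not depend on $k$. The states $G_i=\frac12\Lambda I+Q_i$ have finite entropy and are joined by infinitely many bridges.
\end{remark}

\subsection{Small-temperature asymptotics}

\begin{theo}\label{t:exp}
Let $G_0,G_1\in\Pp$ and $0<\eps\le1$, and put $\bar\eta:=\eps/(2T(\cos\theta))$. Then
\begin{equation}\label{e:exp}
\mathfrak R_\eps(G_0,G_1)=\frac12\dFR^2(G_0,G_1)+2\eps\int f_{\bar\eta}\,\rd\mu-\frac{\eps^2}2+r_\eps,\qquad0\le r_\eps\le\eps^2 .
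\end{equation}
In particular
\begin{equation}\label{e:unif}
-2\eps\log\frac{\pi e}{2\eps}-\frac{\eps^2}2\le\mathfrak R_\eps(G_0,G_1)-\frac12\dFR^2(G_0,G_1)\le\eps^2,
\end{equation}
and the lower bound is attained up to $\eps^2$ whenever $\dFR(G_0,G_1)=\pi$. If both entropies are finite, then as $\eps\to0$
\begin{equation}\label{e:expS}
\mathfrak S_\eps(G_0,G_1)=\frac12\dFR^2(G_0,G_1)+2\eps\int\Psi(\bar\eta/\sigma)\,\rd\mu(\sigma)-\frac{\eps^2}2+o(\eps^2).
\end{equation}
\end{theo}

\begin{proof}
Fix $\eps$ and let $\Phi(\eta)=2\Theta(\kappa(\eta))+2\eps\int\log(\eta+\rho_\eta)\,\rd\mu$ for $\eta>0$. Then
$$
\Phi'(\eta)=2\big[\eps-2\eta T(\kappa(\eta))\big]\int\rho_\eta^{-1}\,\rd\mu .
$$
So $\Phi$ is maximal at $\eta_\eps$, and $\mathfrak R_\eps+\eps^2/2=\max\Phi$. Define $\bar\Phi$ in the same way, with $\Theta$ replaced by its tangent at $\kappa(0)$. The same computation shows that $\bar\Phi$ is maximal at $\bar\eta$, where it equals $2\theta^2+2\eps\int f_{\bar\eta}\,\rd\mu$. Since $0\le\Theta''\le2$, the difference $r_\eps=\max\Phi-\max\bar\Phi$ satisfies
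\begin{equation}\label{e:r}
0\le r_\eps\le\Phi(\eta_\eps)-\bar\Phi(\eta_\eps)\le2\big(\kappa(\eta_\eps)-\kappa(0)\big)^2 .
\end{equation}
With \eqref{e:etab} this proves \eqref{e:exp}.

We have $\eps/\pi\le\bar\eta\le\eps/2$ and $\int\sigma\,\rd\mu\le1$. As $f_{\bar\eta}$ is increasing and concave,
$$
\log\frac{2\eps}{\pi e}\le f_{\bar\eta}(0)\le\int f_{\bar\eta}\,\rd\mu\le f_{\bar\eta}(1)=\Psi(\bar\eta)\le\frac\eps4 ,
$$
which gives \eqref{e:unif}. If $\theta=\frac\pi2$, then $\bar\eta=\eps/\pi$ and $\mu=\delta_0$, so the first two inequalities are equalities.

If the entropies are finite, then $\mu(\{0\})=0$, and $\kappa(\eta)-\kappa(0)=o(\eta)$ by dominated convergence. Thus $r_\eps=o(\eps^2)$ by \eqref{e:r}. Now \eqref{e:expS} follows from \eqref{e:psi} and $E(G_0)+E(G_1)=-2\int\log\sigma\,\rd\mu$.
\end{proof}

\begin{remark}
For matrix-valued measures, \cite[Lemma 7.6]{MV} gives $\mathfrak S_\eps-\frac12\dFR^2\le\eps(E(G_0)+E(G_1))$. By \eqref{e:unif} this is an equality up to $O(\eps\log\frac1\eps)$, uniformly in the endpoints. For fixed endpoints of finite entropy, \eqref{e:expS} and monotone convergence give
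$$
\lim_{\eps\to0}\frac{\mathfrak S_\eps-\frac12\dFR^2}{\eps^2}=\frac12\Big(\frac{\sin\theta}\theta\int\frac{\rd\mu}\sigma-1\Big)\in[0,\infty].
$$
When finite, this limit is an explicit form of the Taylor coefficient studied in \cite{MTV}. Otherwise \eqref{e:expS} still gives the leading term. For example, suppose that $\mu([0,r])$ is comparable to $r^\gamma$ for small $r$. Since $\Psi(v)$ is comparable to $\log(1+v)$, the defect has order $\eps^{1+\gamma}$ if $0<\gamma<1$, and order $\eps^2\log\frac1\eps$ if $\gamma=1$.
\end{remark}

\begin{prop}[Norm convergence]\label{p:strong}
For $0<\eps\le1$, $\eta=\eta_\eps$, and all $N,Q$ as in \eqref{e:bridge},
\begin{align}
\sup_t\|G^{\eps,N,Q}_t-G^{0,N,Q}_t\|&\le C\big(\eps+\|x(K_\eta-V)y\|_1\big),\label{e:strong}\\
\sup_t\|G^{\eps,0,Q}_t-G_0\|&\le C\big(\dFR(G_0,G_1)+\sqrt\eps\big).\label{e:short}
\end{align}
The right-hand side of \eqref{e:strong} tends to $0$ with $\eps$. It is at most $C\eps$ if $g_0$ and $g_1$ commute.
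\end{prop}

\begin{proof}
The numerators in \eqref{e:bridge} at temperatures $\eps$ and $0$ differ by at most $\eta+\|x(K_\eta-V)y\|_1$. The one at temperature $0$ is $C$-Lipschitz in $s$, by (B1). The functions $1/m_\kappa$ and $t_\kappa^{-1}$ are $C$-Lipschitz in their argument and in $\kappa\in[0,2]$, and $\kappa(\eta)-\kappa(0)\le\eta\le\eps$. This proves \eqref{e:strong}. By the spectral theorem $K_\eta\to V$ strongly, so $\|x(K_\eta-V)y\|_1\le\|(K_\eta-V)y\|_2\to0$. In the commuting case $x(V-K_\eta)y=|W|+\eta-\rho_\eta(|W|)$, which lies between $0$ and $\eta$.

For \eqref{e:short}, note that
$$
\tfrac14d_H^2(G_0,A_s^{0,K_\eta}+Q_s)\le D(K_\eta)+\tfrac14d_H^2(G_0^\perp,G_1^\perp)=2-2\kappa(\eta)+2\eta\le\theta^2+2\eta .
$$
By (B1), the numerator in \eqref{e:bridge} is within $C(\theta+\sqrt\eps)$ of $G_0$. Dividing it by its mass at most doubles this distance.
\end{proof}

\begin{remark}
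Without commutativity there is no uniform rate in \eqref{e:strong}. In $\mathbb C^{2\times2}$, take the pure states given by the vectors $(1,0)$ and $(c,\sqrt{1-c^2})$. Fix $\eps$ and let $c\downarrow0$. By \eqref{e:bridge}, the midpoint of the bridge tends to the normalized trace, while the midpoint of the geodesic remains a pure state.
\end{remark}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence and geodesic convexity}\label{s:gamma}

All $\Gamma$-limits below are sequential and taken on $C([0,1];\Pp)$. They hold both for uniform norm convergence and for pointwise-in-time weak-$*$ convergence. It is enough to prove the lower bounds for the weak-$*$ convergence and to build recovery sequences that converge uniformly.

\begin{theo}\label{t:gamma}
Let $0<\eps_n\to0$, and let $G_0^n\to G_0$ and $G_1^n\to G_1$ be arbitrary norm-convergent sequences of states. Then
\begin{equation}\label{e:gamma}
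\Gamma\text{-}\lim_{n\to\infty}\big[\mathcal R_{\eps_n}+\iota_{G^n_0,G^n_1}\big]=\mathcal K+\iota_{G_0,G_1}.
\end{equation}
Put $\lambda_n:=\eps_n(E(G_0^n)+E(G_1^n))$. If $\lambda_n\to\lambda\in[0,\infty]$, then $\mathcal A_{\eps_n}+\iota_{G^n_0,G^n_1}$ $\Gamma$-converges to $\mathcal K+\iota_{G_0,G_1}+\lambda$. It $\Gamma$-converges to $\mathcal K+\iota_{G_0,G_1}$ if and only if $\lambda_n\to0$.
\end{theo}

\begin{proof}
{\it Step 1: the lower bound.} Let $0<\delta<\frac12$. Apply Lemma \ref{l:low} with $\eta=\eps/2$, $\alpha=\delta$ and $\beta=1-\delta$. By \eqref{e:clow} and $E\ge0$, every curve in $\Pp$ with finite $\mathcal R_\eps$ satisfies
$$
\mathcal R_\eps(G)\ge\frac12\int_\delta^{1-\delta}|\dot G_t|^2\,\rd t+4\eps\log\frac{\delta\eps}e-\frac{\eps^2}2 .
$$
The integral is the supremum of $\sum_id_H^2(G_{t_i},G_{t_{i+1}})/(t_{i+1}-t_i)$ over the partitions of $[\delta,1-\delta]$. It is therefore lower semicontinuous for pointwise weak-$*$ convergence. Let $G^n\to G$ in that sense. Sending $n\to\infty$ and then $\delta\to0$ gives $\liminf\mathcal R_{\eps_n}(G^n)\ge\mathcal K(G)$. The endpoint constraints pass to the limit.

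{\it Step 2: recovery sequences.} Let $G$ join $G_0$ to $G_1$ with $\mathcal K(G)<\infty$, and fix $k\ge2$. Take the nodes
$$
H_0^n=G_0^n,\qquad H_k^n=G_1^n,\qquad H_i^n=(1-\eps_n)G_{i/k}+\eps_n\tau\quad(0<i<k).
$$
The interior nodes satisfy $E(H_i^n)\le\log(1/\eps_n)$. On each interval $[\frac ik,\frac{i+1}k]$, let $G^{n,k}$ run through a bridge from $H^n_i$ to $H^n_{i+1}$ at temperature $\eps_n/k$. By Corollary \ref{c:ends}, the action is integrable and the entropy is continuous near the interior nodes. Rescaling time, we get
$$
\mathcal R_{\eps_n}(G^{n,k})=k\sum_{i=0}^{k-1}\mathfrak R_{\eps_n/k}(H_i^n,H_{i+1}^n)+2\eps_n\sum_{i=1}^{k-1}E(H_i^n).
$$
By \eqref{e:unif},
$$
\limsup_{n\to\infty}\mathcal R_{\eps_n}(G^{n,k})\le\frac k2\sum_{i=0}^{k-1}\dFR^2(G_{i/k},G_{(i+1)/k})\le\mathcal K(G).
$$
By \eqref{e:short}, $\limsup_n\sup_t\|G^{n,k}_t-G_t\|\le C\sqrt{\mathcal K(G)/k}$. Letting $k=k_n\to\infty$ slowly enough gives a recovery sequence. This proves \eqref{e:gamma}.

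{\it Step 3.} The statements on $\mathcal A_{\eps_n}$ follow from \eqref{e:AR}. For the necessity of $\lambda_n\to0$, pass to a subsequence along which $\lambda_n\to\limsup\lambda_n$, and evaluate the $\Gamma$-limit on a geodesic.
\end{proof}

The limit in \eqref{e:gamma} does not distinguish between geodesics, but the next order does. Recall from Theorem \ref{t:exact} that every geodesic has the form $G^{0,N,Q}$.

\begin{theo}\label{t:first}
For arbitrary $G_0,G_1\in\Pp$,
$$
\Gamma\text{-}\lim_{\eps\to0}\frac{\mathcal R_\eps+\iota_{G_0,G_1}-\mathfrak R_\eps(G_0,G_1)}\eps=\mathcal J,
$$
where $\mathcal J(G^{0,N,Q}):=-2\tau(\log(1-N^*N))=2j(N)$, and $\mathcal J:=\infty$ on all other curves. The minimizers of $\mathcal J$ are exactly the limits of bridges.
\end{theo}

\begin{proof}
By \eqref{e:excess} and Lemmas \ref{l:up} and \ref{l:static}, the quotient is at most $2j(N)$ on the curve $G^{\eps,N,Q}$. These curves converge uniformly to $G^{0,N,Q}$ by Proposition \ref{p:strong}, so they form a recovery sequence. The minimizers of $\mathcal J$ are the curves $G^{0,0,Q}$. Since \eqref{e:strong} is uniform in $Q$, and since the lower bound proved below forces $\mathcal J=0$ on any limit of bridges, the last assertion also follows.

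For the lower bound, let $\eps_n\to0$, and let $G^n\to G$ pointwise weakly-$*$. We may assume that the quotients $J_n$ evaluated at $G^n$ are finite and converge to a finite limit. By \eqref{e:unif} and Theorem \ref{t:gamma}, $G$ is a geodesic from $G_0$ to $G_1$, say $G=G^{0,N,Q}$. Put $\eta_n=\eta_{\eps_n}$, and decompose the midpoint of the lifted curve as $\hat G^n_{1/2}=a^n+P^n$, with $a^n\in L^1_+$ and $P^n$ singular. Since $t_\kappa(\frac12)=\frac12$ for all $\kappa$,
\begin{equation}\label{e:mid}
a^n+P^n\longrightarrow A^{0,V+N}_{1/2}+Q_{1/2}
\end{equation}
weakly-$*$, with convergence of the masses. Combine \eqref{e:excess} and \eqref{e:Csplit} with Lemmas \ref{l:low}, \ref{l:three} and \ref{l:static}. We obtain contractions $K^n$ and numbers $v_n>0$ such that $d_H^2(a^n,A_{1/2}^{0,K^n})\le2\eta_nv_n$ and
$$
J_n\ge2j(pK^nq)+2(v_n-1-\log v_n)+\frac{2d_H^2(G_0^\perp,P^n)+2d_H^2(P^n,G_1^\perp)-d_H^2(G_0^\perp,G_1^\perp)}{4\eta_n}.
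$$
The three terms are nonnegative. Hence $v_n$ is bounded, $\|a^n-A^{0,K^n}_{1/2}\|_1\to0$, and the last numerator tends to $0$.

Along a subnet, $K^n\to K$ $\sigma$-weakly, and then $a^n\to A^{0,K}_{1/2}$ weakly in $L^1$. By \eqref{e:mid}, $P^n$ converges weakly-$*$, together with its mass, to some $P\in\Hp$. By the lower semicontinuity of $d_H$, $P$ is a midpoint of $G_0^\perp$ and $G_1^\perp$, so it is singular. Comparing absolutely continuous parts in \eqref{e:mid} gives $A^{0,K}_{1/2}=A^{0,V+N}_{1/2}$. Taking traces shows that $D(K)=D(V+N)=\frac14d_H^2(g_0,g_1)$. Thus $pKq=N$ by Lemma \ref{l:geo}. The lower semicontinuity of $j$ now gives $\lim J_n\ge2j(N)$.
\end{proof}

Finally, the description of the geodesics improves the convexity of the entropy.

\begin{theo}\label{t:convex}
Along every $\dFR$-geodesic $G$ with $\theta=\frac12\dFR(G_0,G_1)>0$,
$$
e^{-E(G_t)/2}\ge\frac{\sin((1-t)\theta)}{\sin\theta}\,e^{-E(G_0)/2}+\frac{\sin(t\theta)}{\sin\theta}\,e^{-E(G_1)/2},\qquad t\in[0,1].
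$$
Equality holds if $g_0$ and $g_1$ are proportional.
\end{theo}

This is $(\frac12,2)$-convexity in the sense of \cite{EKS}. It implies the $\frac12$-convexity proved in \cite[Theorem 8]{MV}.

\begin{proof}
Write $G=G^{0,N,Q}$ and $a_s=A_s^{0,V+N}=X_sX_s^*$, where $X_s$ is the segment of Lemma \ref{l:geo}(iii). The three terms of
$$
X_s^*X_s=(1-s)^2X_0^*X_0+2s(1-s)X_0^*X_1+s^2X_1^*X_1
$$
are positive. Lemma \ref{l:det}(iv) and the additivity of $\Ld$ on products give
$$
e^{\Ld(a_s)/2}\ge(1-s)e^{\Ld(g_0)/2}+s\,e^{\Ld(g_1)/2}.
$$
This is an equality if $g_0$ and $g_1$ are proportional, since then $a_s=((1-s)x+sy)^2$. Let $m=m_{\cos\theta}(s)$ and $t=t_{\cos\theta}(s)$, and divide by $\sqrt m$. From $(1-s)+se^{i\theta}=\sqrt m\,e^{it\theta}$ we see that $(1-s)/\sqrt m$ and $s/\sqrt m$ are the two coefficients in the statement.
\end{proof}

\appendix
\section{Some technical lemmas}\label{s:app}

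\begin{lem}[Dual bound for the speed]\label{l:speed}
Let $a$ be a $C^1$ curve in $L^1_+$ and $\phi$ a locally bounded measurable function. Suppose that $\tau(\dot a_s\varphi)-\tau(a_s\varphi^2)\le\phi(s)$ for all $s$ and all self-adjoint $\varphi\in\M$. Then $a$ is locally Lipschitz for $d_H$, and $\frac14|\dot a_s|^2\le\phi(s)$ a.e.
\end{lem}

\begin{proof}
Let $\alpha<\beta$ and let $b\in\M$ be positive and invertible. Then $\varphi_s=(b-1)\big(\beta-s+(s-\alpha)b\big)^{-1}$ solves $\dot\varphi=-\varphi^2$ on $[\alpha,\beta]$, so $\frac{\rd}{\rd s}\tau(a_s\varphi_s)\le\phi(s)$. Integration gives
$$
\tau(a_\alpha(1-b))+\tau(a_\beta(1-b^{-1}))\le(\beta-\alpha)\int_\alpha^\beta\phi\,\rd s .
$$
By (B3), the right-hand side bounds $\frac14d_H^2(a_\alpha,a_\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:det}]
We have $\Ld(a)-\Ld(b)=\Ld(b^{-1/2}ab^{-1/2})$, so (i) follows from $\log u\le u-1$. Choosing $b=a+\delta$ with $\delta\downarrow0$ shows that
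\begin{equation}\label{e:var}
\Ld(a)=\inf_b\big\{\Ld(b)+\tau((a-b)b^{-1})\big\},
\end{equation}
where $b$ ranges over positive integrable operators with bounded inverse. This gives monotonicity, concavity and semicontinuity. If $\Ld(a)$ and $\Ld(b)$ are finite and $u=b^{-1/2}ab^{-1/2}$, then
$$
\Ld\Big(\frac{a+b}2\Big)-\frac{\Ld(a)+\Ld(b)}2=\tau\Big(\log\frac{1+u}{2\sqrt u}\Big),
$$
which is positive unless $u=1$. This proves (ii). The block-diagonal part of a matrix is the average of that matrix and its conjugate by $\operatorname{diag}(1,-1)$, so (iii) follows from (ii). Finally, optimizing \eqref{e:var} over scalar multiples of $b$ gives $e^{\Ld(a)}=\inf_be^{\Ld(b)}\tau(ab^{-1})$ on $L^1_+$. An infimum of linear functions is superadditive, which is (iv).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:geo}]
By \eqref{e:split},
$$
D(K)-\tfrac14d_H^2(g_0,g_1)=2\tau(|W|)-2\re\tau(K|W|V^*)\ge\big\|(K-V)|W|^{1/2}\big\|_2^2 .
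$$
If the left-hand side vanishes, then $KV^*V=V$, and by symmetry $VV^*K=V$. Hence $(\supp g_0)K(\supp g_1)=V+pKq$, which gives (i). Conversely, for $N\in\mathcal N$ the operator $V+N$ is a contraction with $D(V+N)=\frac14d_H^2(g_0,g_1)$. So $A^{0,V+N}$ is represented by a segment of optimal length, and it is a geodesic.

Now let $a$ be any geodesic from $g_0$ to $g_1$. It stays in $L^1_+$ by \eqref{e:split}. Fix $s\in(0,1)$ and go through the times $\{0,s,\frac12,1\}$ in increasing order. Starting from $X_0=x$, use polar decompositions to choose $X_r=a_r^{1/2}U_r$, with $U_r$ unitary, so that $X_r^*X_{r'}\ge0$ for consecutive times $r<r'$. For such times $2\|X_r-X_{r'}\|_2=d_H(a_r,a_{r'})$ by \eqref{e:split}. These distances add up to $d_H(g_0,g_1)\le2\|X_0-X_1\|_2$. So equality holds in the triangle inequality of $L^2$, and $X_r=(1-r)X_0+rX_1$ at each of the chosen times.

With $K=U_1^*$, this says that $D(K)=\frac14d_H^2(g_0,g_1)$ and that $a$ agrees with $A^{0,K}$ at the times $s$ and $\frac12$. The curve $A^{0,K}$ is a quadratic polynomial determined by $g_0$, $a_{1/2}$ and $g_1$, so it does not depend on $s$. Hence $a=A^{0,K}=A^{0,V+pKq}$. Moreover $\re\tau(X_0^*X_1)=\tau(|W|)=\|X_0^*X_1\|_1$, which forces $X_0^*X_1\ge0$ and proves (iii).

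It remains to show that the midpoint determines $N$. By linearity, suppose that $xNy+yN^*x=0$ with $N=pNq$. Multiply on the left by $g_1$. Since $g_1xN=yW^*pN=0$, we get $y^3N^*x=0$. Hence $(\supp g_1)N^*(\supp g_0)=0$, that is, $N=0$.
\end{proof}

\end{document}
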